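# Monotonicity of the algebraic approximations to bifurcation curves of limit cycles for the Liénard equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the Liénard system $\dot x=y-F(x)$, $\dot y=-x$, with $F$ an odd polynomial. Giacomini and Neukirch attached to it a sequence of polynomials $R_n(x)$, $n$ even, which give algebraic bounds for amplitudes and bifurcation sets of limit cycles. They observed in examples that these bounds improve with $n$. We prove this for every $F$ and at every order, by showing that $R_{n+2}$ is the image of $R_n$ under a positive Volterra operator. The first sign change of $R_n$ therefore increases strictly with $n$, and the regions of parameters where the method excludes limit cycles are nested. We identify the limits of these monotone sequences and find the asymptotic error at a saddle-node bifurcation. For the Rychkov system, the algebraic curves decrease strictly to the exact bifurcation curve, with an error $C(\mu)/n^2+o(n^{-2})$.

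**PACS numbers:** 05.45.-a, 02.30.Hq

**Key words:** Liénard equation, limit cycles, saddle-node bifurcation, Loewner equation.

---

Many self-sustained oscillators are modelled by the Liénard equation
$$\ddot x+f(x)\dot x+x=0, \tag{1}$$
or, with $F(x)=\int_0^x f$, by the planar system
$$\dot x=y-F(x),\qquad \dot y=-x. \tag{2}$$
Throughout, $F$ is a nonzero odd polynomial, and the amplitude of an orbit is the largest value of $x$ on it.

When $F$ contains parameters, one wants to know for which of their values (2) has a limit cycle. Cycles born at the origin are found by a local calculation. No such calculation locates a saddle-node bifurcation, where two cycles of finite size merge and disappear.

Giacomini and Neukirch [1,2] approached this problem with a construction that goes back to Cherkas [4]. For each even $n\ge2$ there is a unique polynomial $h_n(x,y)$ with $h_n(0,y)=y^n$ whose derivative along (2) depends only on $x$:
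$$\dot h_n=R_n(x). \tag{3}$$
Evaluating (3) at $y=F(x)$ gives
$$R_n(x)=-nx\,Q_n(x),\qquad Q_n(x)=\tfrac1n\,\partial_yh_n(x,F(x)), \tag{4}$$
so that (3) is equivalent to
$$\partial_xh_n(x,y)=x\,\frac{\partial_yh_n(x,y)-\partial_yh_n(x,F(x))}{y-F(x)}. \tag{5}$$
This determines the coefficients of $y^n,y^{n-1},\dots$ in turn. For instance,
$$Q_2=F,\qquad Q_4=F^3+x^2F+\int_0^xsF(s)\,ds.$$
The polynomial $R_n$ is even, and its integral along a closed orbit vanishes. Hence no closed orbit lies in a strip $|x|\le X$ in which $R_n$ does not change sign.

Each $n$ thus gives a lower bound for the amplitudes, and a region of parameters free of limit cycles. In [1,2,3] these bounds were found, for examples and for $n\le20$, to improve at each step, and they appeared to converge. The method has since been used at high order by Gasull, Giacomini and Grau [5] to bound a saddle-node value. Liu and Zhuang [6] used it in proving that the van der Pol amplitude exceeds 2. As recalled in [6], Cao and Liu [7] conjectured monotone convergence for a related recursion. We know of no earlier proof that one order of the method must improve on the preceding one.

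We shall prove three statements. The first is the main one.

* **(A)** *Let $N>n$ be even. For every $x>0$,*
$$Q_N(x)=h_n(x,F(x))^{(N-n)/n}\,Q_n(x)+\int_0^xK_{n,N}(x,s)\,Q_n(s)\,s\,ds, \tag{6}$$
*where $h_n(x,F(x))>0$ and $K_{n,N}(x,s)>0$ for $0<s<x$. In particular, if $R_n$ does not change sign on $(0,X]$, then $R_N$ has the same sign there, strictly, for all $N>n$.*

* **(B)** *Let $x_n$ be the first positive root of odd multiplicity of $R_n$, with $x_n=\infty$ if there is none. If (2) has a limit cycle and $x^*$ is the amplitude of the innermost one, then*
$$x_2<x_4<x_6<\dots<x^*,\qquad x_n\to x^*.$$
*If (2) has no limit cycle, then $x_n=\infty$ for all large $n$.*

* **(C)** *Let $F=F_0+\delta x$, where $F_0$ is odd, has positive leading coefficient and satisfies $F_0'(0)=0$. Let $\delta^*$ be the supremum of the $\delta$ for which there is a limit cycle, and suppose $\delta^*>0$. Then $R_n$ has no sign change exactly when $\delta\ge\delta_n$, where at $\delta=\delta_n$ it has a multiple positive root. There is a limit cycle exactly when $\delta\le\delta^*$, and*
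$$\delta_2>\delta_4>\delta_6>\dots>\delta^*,\qquad \lim_{n\to\infty}n^2(\delta_n-\delta^*)=\tfrac14\max_i|D_i''(\ell_i)|. \tag{7}$$
*Here $(0,e^{\ell_i})$ are the points where the finitely many limit cycles at $\delta=\delta^*$ cross the positive $y$-axis. For $\ell$ near $\ell_i$, $D_i(\ell)$ is the value of $\delta$ near $\delta^*$ for which the orbit through $(0,e^\ell)$ is closed.*

The proofs start from the fact that the equation of the orbits is a chordal Loewner equation in the variable $x^2$. The probability measures attached to such equations, and the operator $L_s$ below, are known in monotone probability [8,9]. We derive what we need from the following classical theorem of Nevanlinna and Stieltjes.

Let $G$ be holomorphic in the upper half-plane $\mathbb H$, with $\operatorname{Im}G\le0$. Suppose that near infinity $G$ equals a convergent series $c/z+O(z^{-2})$ with real coefficients. Then $G(z)=\int\nu(du)/(z-u)$, where $\nu$ is a positive measure of mass $c$ with compact support. This measure is the weak limit of $-\frac1\pi\operatorname{Im}G(u+i\varepsilon)\,du$ as $\varepsilon\downarrow0$.

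For $0\le s\le x$ and $z\in\mathbb H$, define $\phi_{s,x}(z)$ by
$$\partial_x\phi_{s,x}=-\frac{x}{\phi_{s,x}-F(x)},\qquad \phi_{s,s}(z)=z. \tag{8}$$
The imaginary part increases with $x$, so the solution exists for all $x$ and is holomorphic in $z$. It also exists for all large $|z|$, where
$$\phi_{s,x}(z)=z-\frac{x^2-s^2}{2z}+O(z^{-2})$$
with real coefficients. Hence there are probability measures $\nu_{s,x}$ such that
$$\frac1{\phi_{s,x}(z)-F(x)}=\int\frac{\nu_{s,x}(du)}{z-u}. \tag{9}$$
The mean of $\nu_{s,x}$ is $F(x)$ and its variance is $(x^2-s^2)/2$. The supports are locally uniformly bounded, and the moments are continuous in $s$, $x$ and the coefficients of $F$. The measures are therefore weakly continuous in these variables.

Introduce the operator
$$L_s\psi(u)=\frac{d}{du}\,\frac{\psi(u)-\psi(F(s))}{u-F(s)}=\int_0^1\theta\,\psi''\big((1-\theta)F(s)+\theta u\big)\,d\theta. \tag{10}$$
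The quantity $\phi_{s,x}(z)$ is constant when $(s,z)$ moves along a solution of (8), so
$$\partial_s\phi_{s,x}=\frac{s}{z-F(s)}\,\partial_z\phi_{s,x}.$$
For $\psi(u)=1/(z-u)$ we have $L_s\psi=(z-F(s))^{-1}(z-u)^{-2}$. Thus (9) gives
$$\frac d{ds}\int\psi\,d\nu_{s,x}=-s\int L_s\psi\,d\nu_{s,x}.$$
Expanding in $1/z$ proves the same identity for polynomials $\psi$. By polynomial approximation in the $C^2$ norm, every smooth function $w(s,u)$ on $[\varepsilon,x]\times\mathbb R$, $\varepsilon\ge0$, satisfies
$$w(x,F(x))-\int w(\varepsilon,\cdot)\,d\nu_{\varepsilon,x}=\int_\varepsilon^x\!\!\int(\partial_sw-sL_sw)\,d\nu_{s,x}\,ds. \tag{11}$$
By (5), the function $v=\partial_yh_n$ satisfies $\partial_sv=sL_sv$. Taking $w=v$ and $\varepsilon=0$, we obtain
$$Q_n(x)=\int u^{n-1}\,\nu_{0,x}(du). \tag{12}$$

The positivity in (A) comes from the next lemma. The form of (13) is borrowed from Heinävaara's representation of $\operatorname{tr}|xA+yB|^p$ for Hermitian matrices [10]. The function $\omega_b$ in the proof is, up to scaling, Biane's subordination function [11]. The proof uses neither result.

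**Lemma 1.** *For $x>0$ there are positive measures $\sigma_b$, $0<b<1$, none concentrated at a point, such that*
$$h_n(x,y)=n(n+1)\int_0^1\frac{db}{b}\int(a+by)^n\,\sigma_b(da). \tag{13}$$
*Consequently $h_n(x,y)>0$, its derivatives of even order in $y$ are nonnegative, and $h_n^{1/n}$ is convex in $y$.*

*Proof.* Write $\phi=\phi_{0,x}$. Let $\oint$ denote $1/2\pi i$ times the integral over a large circle. By (5) and (8),
$$\frac d{ds}h_n(s,\phi_{0,s}(z))=\frac{R_n(s)}{\phi_{0,s}(z)-F(s)}.$$
Hence $h_n(x,\phi(z))=z^n+O(1/z)$; that is, $h_n(x,\cdot)$ is a Faber polynomial of $\phi$.

Fix $y$ and put $k(z)=z-\phi(z)+y$, which is bounded near infinity. Cauchy's formula and an integration by parts give
$$h_n(x,y)=\oint\frac{z^n\phi'(z)}{\phi(z)-y}\,dz=-n\oint z^{n-1}\log\Big(1-\frac kz\Big)dz=n\sum_{j=1}^n\frac1j\oint z^{n-1-j}k^j\,dz. \tag{14}$$

For $a\in\mathbb H$, consider the equation $z-b\phi(z)=a$. It says that $z$ is fixed by
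$$T(z)=\frac{a+b(\phi(z)-z)}{1-b}.$$
By (8), $\operatorname{Im}(\phi(z)-z)\ge0$ and $|\phi(z)-z|\le x^2/(2\operatorname{Im}z)$. So every fixed point in $\mathbb H$ lies in the half-plane $\operatorname{Im}z>\operatorname{Im}a$, and $T$ maps this half-plane into a compact subset of itself. By the Schwarz lemma, $T$ has a unique fixed point $\omega_b(a)\in\mathbb H$, and $|T'|<1$ there. The implicit function theorem shows that $\omega_b$ is holomorphic.

For large $|a|$, uniqueness identifies $\omega_b$ with the inverse near infinity of $z-b\phi(z)$. Therefore
$$\frac1{\omega_b(a)}=\frac{1-b}{a}+\frac{b(1-b)^2x^2}{2a^3}+O(a^{-4}),$$
with real coefficients. Thus $1/\omega_b$ is the Cauchy transform of a positive measure $\sigma_b$ with zero first moment and positive second moment.

Substitute $a=z-b\phi(z)$, so that $a+by=(1-b)z+bk$, and integrate by parts:
$$\int(a+by)^n\sigma_b(da)=\oint\frac{(a+by)^n}{\omega_b(a)}\,da=\frac1{n+1}\oint\big((1-b)z+bk\big)^{n+1}\frac{dz}{z^2}.$$
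In the binomial expansion, the terms $j=0$ and $j=n+1$ have no residue. The last expression therefore equals
$$\frac1{n+1}\sum_{j=1}^n\binom{n+1}{j}b^j(1-b)^{n+1-j}\oint z^{n-1-j}k^j\,dz.$$
Since
$$\binom{n+1}{j}\int_0^1b^{j-1}(1-b)^{n+1-j}\,db=\frac1j,$$
comparison with (14) proves (13). The convexity of $h_n^{1/n}$ follows from Minkowski's inequality. ∎

**Proof of (A).** The idea is to measure how far $h_n^{N/n}$ is from solving (5). Put
$$\alpha=N/n,\qquad P=h_n^{\alpha-1},\qquad w=\partial_y(h_n^\alpha)=\alpha Pv.$$
By Lemma 1, these functions of $(s,y)$ are smooth for $s>0$. The function $w$ is continuous up to $s=0$, with $w(0,y)=Ny^{N-1}$. Using (5) and $\alpha v(s,F(s))=NQ_n(s)$, we find
$$\partial_s(h_n^\alpha)=s\,\frac{w(s,y)-w(s,F(s))}{y-F(s)}-NsQ_n(s)\,\frac{P(s,y)-P(s,F(s))}{y-F(s)}.$$
Differentiation in $y$ gives
$$\partial_sw-sL_sw=-NsQ_n(s)\,L_sP.$$

Insert this in (11) and let $\varepsilon\to0$. The first term on the left is $NP(x,F(x))Q_n(x)$. By (12), the integral subtracted from it tends to $NQ_N(x)$. This is (6), with
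$$K_{n,N}(x,s)=\int L_s\big[h_n(s,\cdot)^{(N-n)/n}\big]\,d\nu_{s,x}. \tag{15}$$

By Lemma 1, $P=(h_n^{1/n})^{N-n}$ is convex in $y$. It is also analytic in $y$ and not affine, so $\partial_y^2P$ is positive except at isolated points. By (10), $L_sP(u)>0$ for $u\ne F(s)$. Since $\nu_{s,x}$ has positive variance for $s<x$, we conclude that $K_{n,N}(x,s)>0$.

The integral in (6) converges absolutely, because the polynomial $Q_n$ does not change sign just to the right of $0$. Finally, (6) with $n=2$ shows that no $Q_N$ vanishes identically. This gives the last assertion of (A). ∎

We need two more lemmas. The first says that the construction is also monotone with respect to $F$.

**Lemma 2.** *If $\tilde F\ge F$ on $[0,x]$ and $\tilde F(x)>F(x)$, then $\tilde Q_n(x)>Q_n(x)$.*

*Proof.* Let $\tilde v=\partial_y\tilde h_n$. By Lemma 1, $\tilde v$ is strictly increasing in $y$ and $\partial_y^2\tilde v$ is nondecreasing in $y$. By (10),
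$$\partial_s\tilde v-sL_s\tilde v=s(\tilde L_s-L_s)\tilde v\ge0.$$
Then (11) and (12) give $n\tilde Q_n(x)>\tilde v(x,F(x))\ge nQ_n(x)$. ∎

We now relate $\nu_{0,x}$ to the real orbits. For $x>0$, the orbit through $(x,F(x))$ has two monotone branches over $0<s<x$, one on each side of the graph of $F$. Let $y_+(x)>y_-(x)$ be their limits as $s\to0$. With $M=\max_{[0,x]}F$ and $m=-\min_{[0,x]}F$, we have
$$M\le y_+\le M+x,\qquad -m-x\le y_-\le-m. \tag{16}$$
The outer bounds hold because $\frac d{ds}(y-M)^2\ge-2s$ on the upper branch while $y>M$, and similarly on the lower branch.

A real number $z>0$ exceeds $y_+(x)$ exactly when $\phi_{0,s}(z)$ stays above $F(s)$ on $[0,x]$. This is an open condition on $z$, $x$ and $F$. Where $y_+\ne0$, transversality makes $y_+$ analytic. The same holds for $y_-$, so both functions are continuous in $(x,F)$.

Put $S=y_++y_-$. By the symmetry $(x,y)\to(-x,-y)$, the amplitudes of the closed orbits are the zeros of $S$. Integrating $\dot h_2=-2xF$ along the two branches shows that $S$ has the sign of $F$ for small $x>0$. Since $S$ is analytic near each of its zeros, these zeros are isolated. All closed orbits are thus limit cycles.

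**Lemma 3.** *(i) If $S(x)>0$, there are $n_0$ and a neighbourhood of $(x,F)$, among polynomials of bounded degree, on which $Q_n>0$ for all $n\ge n_0$.*

*(ii) If $F(x)>x+m$, then $S(x)>0$ and $Q_n(x)>0$ for all $n$.*

*Proof.* The left side of (9), with $s=0$, continues analytically and with real values across $\mathbb R\setminus[y_-,y_+]$. So $\nu_{0,x}$ is carried by $[y_-,y_+]$. If $y_+>0$, that function tends to infinity as $z\downarrow y_+$, so $y_+$ belongs to the support.

For (i), choose $|y_-|<\rho<\rho'<y_+$. By continuity, throughout a neighbourhood the support lies in $[-\rho,\infty)$ and the mass of $(\rho',\infty)$ is at least some $c>0$. Then (12) gives $Q_n\ge c\rho'^{\,n-1}-\rho^{n-1}$, which is positive for large $n$.

For (ii), put $\rho=x+m$. By (16), $S>0$ and the support lies in $[-\rho,\infty)$. On that half-line $u^{n-1}\ge\rho^{n-2}(u-\rho)$. Hence $Q_n(x)\ge\rho^{n-2}(F(x)-\rho)>0$. ∎

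**Proof of (B).** Changing $F$ to $-F$ changes the signs of $Q_n$ and $S$. We may therefore suppose that $F>0$ on some interval $(0,\varepsilon]$. By (A), every $Q_n$ is positive there. Thus $Q_n\ge0$ on $[0,x_n]$, and (A) gives $x_{n+2}>x_n$ whenever $x_n$ is finite.

Suppose there is a limit cycle. Then $x_n<x^*$ by (3), and $S>0$ on $(0,x^*)$. For any $X<x^*$, Lemma 3(i) and the compactness of $[\varepsilon,X]$ give $x_n>X$ for large $n$. So $x_n\to x^*$.

Suppose there is no limit cycle, so that $S>0$ everywhere. If $F$ is linear, already $x_2=\infty$. Otherwise the leading coefficient of $F$ is positive, for if not, Lemma 3(ii) applied to $-F$ would give $S<0$ for large $x$. By Lemma 3(ii), all the $Q_n$ are positive on a common half-line $[X,\infty)$. Lemma 3(i) on $[\varepsilon,X]$ completes the proof. ∎

**Proof of (C).** *Monotonicity.* Each $Q_n$ is positive for large $x$, so $R_n$ has no sign change exactly when $Q_n\ge0$ on $(0,\infty)$. The set of such $\delta$ is closed. By (A) with $n=2$, it contains all large $\delta$ and no negative $\delta$. By Lemma 2 it is a half-line $[\delta_n,\infty)$. By (A) these half-lines are nested, and by (B) their union is the set of $\delta$ without limit cycles. Hence $\delta_n$ is nonincreasing and tends to $\delta^*$.

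For $\delta>0$, the property "$Q_n>0$ on $(0,\infty)$" is open in $\delta$. Indeed, it persists for small $x$ by (A) with $n=2$, for large $x$ by Lemma 3(ii), and in between by continuity. This has two consequences at $\delta=\delta_n$. First, $Q_n$ must have a positive root, which is necessarily multiple. Second, since $Q_{n+2}>0$ there by (A), we have $\delta_{n+2}<\delta_n$. The union of the half-lines is therefore $(\delta^*,\infty)$.

*The measure near its endpoints.* At $\delta=\delta^*$ we have $S\ge0$ by continuity. The zeros of $S$ are isolated and lie in a compact subset of $(0,\infty)$, so there are finitely many. Fix one, and let $(x,\delta)$ vary near it, with $\delta\ge\delta^*$. By transversality, $y_\pm$ are analytic and $y_+'>0>y_-'$.

For small $q$, the orbit through $(x,F(x)+q)$ has amplitude $x+q^2/(2x)+O(q^3)$, analytic in $(x,q,\delta)$. Writing this amplitude as $x+\zeta^2$, we obtain an analytic function
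$$q=W(\zeta)=\sqrt{2x}\,\zeta+O(\zeta^2).$$
For small real $\zeta$ with $\pm\zeta>0$,
$$\phi_{0,x}\big(y_\pm(x+\zeta^2)\big)-F(x)=W(\zeta).$$
This identity continues analytically to small $\zeta$ in the first quadrant for $y_+$, and in the second quadrant for $y_-$. In both cases $y_\pm(x+\zeta^2)\in\mathbb H$.

By Stieltjes inversion, $\nu_{0,x}$ has no atom at $y_\pm(x)$. For $s$ slightly below $x$, it has the same density at the two points $y_+(s)$ and $y_-(s)$, namely
$$-\frac1\pi\operatorname{Im}\frac1{W(i\sqrt{x-s})}=\frac{1+O(\sqrt{x-s})}{\pi\sqrt{2x(x-s)}}. \tag{17}$$

Take $\ell=\log y_+$ as a coordinate in place of $x$, and put $d(\ell,\delta)=\log(y_+/|y_-|)\ge0$. Primes now denote derivatives in $\ell$. In (12), use (17) on the two end intervals, where $\log y_+(s)\ge\ell-\eta$ with $\eta>0$ small and fixed. Their contribution is the integral of (17) against
$$\tfrac1n\,\mathrm d\big(y_+(s)^n-y_-(s)^n\big).$$
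On the rest of the support, $|u|\le e^{\ell-\eta}$. Setting $\log y_+(s)=\ell-\tau/n$, we find, uniformly,
$$n^{3/2}e^{-n\ell}Q_n=\int_0^{n\eta}\kappa(\ell,\tau/n,\delta)\,J_n(\tau)\,\frac{e^{-\tau}}{\sqrt\tau}\,d\tau+o(1). \tag{18}$$
Here $\kappa$ is continuous and positive, and
$$J_n(\tau)=n\big[1-(1-d')e^{-nd}\big],$$
with $d$ and $d'$ evaluated at $(\ell-\tau/n,\delta)$.

*The limit of (18).* The determinant of the vector field (2) and its derivative in $\delta$ is $-x^2$, which does not change sign. The standard formula for the derivative of a transition map with respect to a parameter [12] then gives $\partial_\delta d\ne0$. Since $d>0$ for $\delta>\delta^*$, we can write
$$d=c(\ell,\delta)\,\big(\delta-\delta^*+E(\ell)\big),\qquad c>0,\qquad E=\delta^*-D_i\ge0,$$
with $c$ and $E$ analytic. The zero $\ell_i$ of $E$ is isolated. With $\beta=E''(\ell_i)/2\ge0$, we have $E'^2=(4\beta+o(1))E$ as $\ell\to\ell_i$. In particular, $\sqrt E$ is Lipschitz and $|d'|\le C\sqrt d$.

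Take $\delta=\delta^*+\gamma/n^2$ with $\gamma>0$, and any sequence $\ell^{(n)}\to\ell_i$. Put $Z_n=n^2d+nd'$. Then
$$Z_n\ge n^2d-Cn\sqrt d\ge-C^2/4,\qquad J_n\ge n\big(1-e^{-Z_n/n}\big).$$
So $J_n$ is bounded below, and Fatou's lemma applies to (18). After passing to a subsequence, there are two cases.

* If $n^2E(\ell^{(n)})\to\infty$, then $Z_n\to\infty$ and $J_n\to\infty$ for each $\tau$. Hence (18) tends to $+\infty$.

* Otherwise $n^2E(\ell^{(n)})\to e_0$ and $nE'(\ell^{(n)})\to e_1$, with $e_1^2=4\beta e_0$. By Taylor's formula, for each $\tau$,
$$J_n(\tau)=Z_n+o(1)\to c(\ell_i,\delta^*)\big[\gamma+e_0+e_1-(e_1+2\beta)\tau+\beta\tau^2\big].$$
For the probability density $e^{-\tau}/\sqrt{\pi\tau}$, the means of $\tau$ and $\tau^2$ are $1/2$ and $3/4$. The mean of the bracket is therefore
$$\gamma+e_0+\frac{e_1}2-\frac\beta4\;\ge\;\gamma-\frac\beta2+\Big(\sqrt{e_0}-\frac{\sqrt\beta}2\Big)^2. \tag{19}$$

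Suppose that $\gamma>\beta/2$ for every cycle, and that for infinitely many $n$ the polynomial $Q_n$ is negative at some $x>0$. These points stay in a compact subset of $(0,\infty)$, by (A) and Lemma 3(ii). By Lemma 3(i), they can accumulate only at the zeros of $S$ for $\delta=\delta^*$. The two cases above exclude this. So $\delta_n\le\delta^*+\gamma/n^2$ for large $n$.

Suppose instead that $\gamma<\beta/2$ for some cycle, and choose $\ell^{(n)}=\ell_i-1/(2n)$. Then $e_0=\beta/4$ and $e_1=-\beta$, so the left side of (19) is $\gamma-\beta/2<0$. Moreover,
$$|J_n|\le n^2d+n|d'|\le C(1+\tau)^2,$$
so dominated convergence shows that (18) has a negative limit. Hence $\delta_n>\delta^*+\gamma/n^2$ for large $n$.

Since $\delta_n>\delta^*$ and $\beta/2=|D_i''(\ell_i)|/4$, these two conclusions prove (7). ∎

Our first example is the system studied in [2]:
$$F(x)=x^5-\mu x^3+\delta x,\qquad\mu>0. \tag{20}$$
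Rychkov [13] proved that it has at most two limit cycles. Odani [14] showed that the saddle-node value satisfies $\delta^*(\mu)>\mu^2/5$. For $\mu=1$, the bounds $0.224<\delta^*<0.2249654$ were proved in [5], and a computer-assisted proof that the fold is nondegenerate was given in [15].

Odani's bound shows that (C) applies for every $\mu>0$. The graph of $\delta_n(\mu)$ lies on the algebraic curve $B_n(\mu,\delta)=0$ of [2], obtained by eliminating $x$ from $R_n=dR_n/dx=0$. It bounds the region where $R_n$ excludes limit cycles. We conclude that, for all $\mu>0$,
$$\frac{\mu^2}4=\delta_2(\mu)>\delta_4(\mu)>\delta_6(\mu)>\dots>\delta^*(\mu),\qquad \delta_n(\mu)=\delta^*(\mu)+\frac{C(\mu)}{n^2}+o(n^{-2}).$$
Here $C(\mu)=|D''|/4$, which is positive exactly when the fold is nondegenerate. The nesting seen in [2] for $n\le14$ thus holds at all orders.

The constant can be checked in the weakly nonlinear regime; this check is not used in the proofs. To first order in $F$, formula (6) reduces to
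$$Q_{n+2}=x^2Q_n+\int_0^xsQ_n(s)\,ds.$$
Applying this to the three monomials of (20) and setting the discriminant to zero gives
$$\delta_n\simeq\frac{9\mu^2}{40}\,\frac{(n+2)(n+3)}{(n+1)(n+4)}=\frac{9\mu^2}{40}+\frac{9\mu^2}{20\,n^2}+\dots$$
First-order averaging gives $D(\ell)\simeq\frac34\mu e^{2\ell}-\frac58e^{4\ell}$. Its maximum is $9\mu^2/40$, and there $|D''|/4=9\mu^2/20$, in agreement with (7).

As a second example, take the van der Pol system, $F=\epsilon(x^3/3-x)$ with $\epsilon>0$. We use the dilations of Massera's uniqueness argument [16]. Let $F_c(s)=F(cs)/c$. By (5), the polynomial $Q_n$ attached to $F_c$ takes the value $c^{1-n}Q_n(c)$ at $s=1$. Since $F(x)/x$ is strictly increasing, $F_c(s)$ increases strictly with $c$ for $s>0$. Lemma 2 then shows that $Q_n(x)/x^{n-1}$ is strictly increasing.

Together with (B), this proves that for every $\epsilon>0$ and every even $n$, the polynomial $R_n$ has exactly one positive root. These roots increase strictly to the amplitude of the limit cycle. This behaviour was reported in [1,3] on the basis of calculations up to $n=20$.

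In summary, the polynomials $R_n$ are linked by the positive integral relation (6), so that each order of the method improves on all the previous ones, with no smallness assumption on $F$. The resulting monotone bounds converge to the amplitude of the innermost cycle and exhaust the set of systems without limit cycles. At a nondegenerate fold where the last cycles disappear, the error is exactly of order $n^{-2}$. We have not proved monotonicity for the roots that approximate outer cycles. Nor have we proved that $R_n$ has at most two positive roots for (20), as observed in [2]; the results above do not depend on this.
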